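# A short proof of the Navier–Stokes–Fourier limit for non-bilinear kinetic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gervais proved a quantitative incompressible Navier–Stokes–Fourier limit, with kinetic and acoustic initial layers, for an abstract class of collision operators that need not be bilinear. His proof rests on the spectral theory of Gervais and Lods. We give a short self-contained proof that uses no spectral perturbation theory. A single explicit finite-rank operator yields two moment equations. Their inner product gives the uniform dissipation estimate, and a linear combination of them gives the fluid approximation with its rate.

## 1. Introduction

For $d\ge2$ and $0<\varepsilon\le1$, consider on $\mathbb R_+\times\mathbb R^d_x\times\mathbb R^d_v$ the equation

$$
\partial_tf+\frac1\varepsilon v\cdot\nabla_xf=\frac1{\varepsilon^2}Lf+\frac1\varepsilon Q(f,f)+R^\varepsilon[f],\qquad f(0)=f_{\rm in}. \tag{1.1}
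$$

### 1.1 Known results and what is new

Bardos, Golse and Levermore [BGL] derived the limit of (1.1) formally. For the Boltzmann equation, Bardos and Ukai [BU] and Gallagher and Tristani [GT] proved strong convergence using the spectral analysis of Ellis and Pinsky [EP]. Gervais and Lods [GL] treated abstract bilinear operators. Gervais [G] added the remainder $R^\varepsilon$, which covers the BGK, nonlinear Fokker–Planck and Boltzmann–Fermi–Dirac equations.

The proof in [G] imports from [GL] the spectral decomposition of $L-iv\cdot\xi$, the expansions of its eigenvalues and projectors, and separate linear and bilinear estimates for the pieces of the semigroup. The proofs in [Br, CGT] use hypocoercivity for uniform bounds but spectral theory for strong convergence. For particular models, energy methods give the limit by an expansion for smooth prepared data [Gu], or by compactness and without a rate [JXZ, CHH].

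**What is new here is a proof of the whole main theorem of [G] that uses no result of [G] or [GL].** It is simpler in three ways.

1. The spectral theory is replaced by the algebraic Lemma 2 and the energy estimate of Proposition 3. We only diagonalize the $(d+2)\times(d+2)$ acoustic matrix.
2. The solution comes from a direct contraction in one space that does not depend on $\varepsilon$.
3. Convergence follows from one inequality in $L^\infty_tH^s_x$ (Proposition 6).

Apart from textbook semigroup theory and Fourier analysis, we quote only the scalar wave and heat estimates (7.1).

Several ingredients are classical. The operator $C$ below is the Chapman–Enskog corrector, used as a test function as in [BGL]. The cross term in Proposition 3 is a compensating function in the sense of Shizuta and Kawashima [SK, K]; see also [DMS]. For averaged diffusion matrices and their positivity, see [JL]. Corrected unknowns are common in relaxation limits [CD], and acoustic dispersion is used as in low Mach number limits [DG]. Our observation is that one operator serves as both compensating function and corrector, and that this suffices for the full theorem.

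### 1.2 Assumptions

Let $V=L^2(\mu^{-1}dv)$, with norm $|\cdot|$ and inner product linear in the first argument. Let $V^\bullet\subset V$ be a Hilbert space with $|\cdot|\le|\cdot|_\bullet$, and let $V^\circ\supset V$ be its dual. We write $H^s$, $H^s_\bullet$, $H^s_\circ$ for Sobolev spaces in $x$ with values in $V$, $V^\bullet$, $V^\circ$. We write $B^\sigma$ for the Besov space $\dot B^\sigma_{1,1}$, and $L^pF$ for $L^p(\mathbb R_+;F)$.

Fix $s>d/2$. Let $\alpha\in(\frac12,1)$ if $d=2$, and $\alpha=1$ if $d\ge3$. Set

$$
\|f\|_{\mathcal D}=\||\nabla|^\alpha f\|_{H^{s-\alpha}_\bullet}\le\|f\|_{H^s_\bullet},\qquad 
\|f\|_{\mathcal Z}=\|f\|_{H^s_\circ}+\|f\|_{\dot H^{\alpha-1}_\circ}.
$$

The assumptions are those of [G].

**(L1)** $L$ is self-adjoint on $V$ and commutes with the action of $O(d)$.

**(L2)** $\mu>0$ is radial, $\int\mu=1$, and $E=\int|v|^2\mu$ and $K=E^{-2}\int|v|^4\mu$ are finite.

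**(L3)** $N:=\ker L=\operatorname{span}\{\mu,v_1\mu,\dots,v_d\mu,|v|^2\mu\}$ and $\operatorname{dom}L\subset V^\bullet$. For some $\lambda_L>0$, $\langle Lh,h\rangle\le-\lambda_L|h^\perp|_\bullet^2$. Here $\Pi$ is the orthogonal projection onto $N$ and $h^\perp=h-\Pi h$.

**(L4)** $L=L_1+L_2$, and there are continuously and densely embedded Hilbert spaces $V_2\subset V_1\subset V_0=V$ with the following properties. For $j=0,1$, the maps $v:V_{j+1}\to V_j$ and $L_2:V_j\to V_{j+1}$ are bounded. For some $\lambda_1\ge\lambda_L$, all $\xi\in\mathbb R^d$ and $\operatorname{Re}\zeta>-\lambda_1$, the resolvent $(\zeta-L_1+iv\cdot\xi)^{-1}$ has norm $\lesssim(\operatorname{Re}\zeta+\lambda_1)^{-1}$ on each $V_j$.

**(B)** $Q$ is bilinear, acts only on $v$, commutes with $O(d)$, and satisfies $\Pi Q=0$ and
$$|Q(f,g)|_\circ\lesssim|f|\,|g|_\bullet+|f|_\bullet|g|.$$
We may assume that $Q$ is symmetric.

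**(N)** For $f,g$ in a fixed small ball of $H^s$, we have $\Pi R^\varepsilon[f]=0$ and, uniformly in $\varepsilon$,

$$
\|R^\varepsilon[f]\|_{\mathcal Z}\lesssim\|f\|_{H^s}\|f\|_{\mathcal D},
$$
$$
\|R^\varepsilon[f]-R^\varepsilon[g]\|_{\mathcal Z}\lesssim\|(f,g)\|_{H^s}\|f-g\|_{\mathcal D}+\|(f,g)\|_{\mathcal D}\|f-g\|_{H^s}.
$$

### 1.3 The theorem

Write

$$
\Pi f_{\rm in}=\Big(\rho_{\rm in}+u_{\rm in}\cdot v+\theta_{\rm in}\frac{|v|^2-E}{E(K-1)}\Big)\mu,\qquad \chi=\frac{|v|^2-KE}{E(K-1)}\,\mu .
$$

An element of $N$ with $\rho+\theta=0$ has the form $u\cdot v\mu+\theta\chi$. With $\mathbb P$ the Leray projector, the well-prepared and ill-prepared parts of the data are

$$
f_{\rm wp}=\mathbb Pu_{\rm in}\cdot v\mu+\frac{\theta_{\rm in}-(K-1)\rho_{\rm in}}K\,\chi,\qquad f_{\rm ip}=\Pi f_{\rm in}-f_{\rm wp}.
$$

Let $f_{\rm NS}=u\cdot v\mu+\theta\chi$, with $f_{\rm NS}(0)=f_{\rm wp}$, be given by the small global solution of

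$$
\partial_tu+\vartheta_{\rm inc}u\cdot\nabla u+\nabla p=\kappa_{\rm inc}\Delta u,\qquad \operatorname{div}u=0,\qquad 
\partial_t\theta+\vartheta_{\rm Bou}u\cdot\nabla\theta=\kappa_{\rm Bou}\Delta\theta . \tag{1.2}
$$

Section 5 constructs this solution and gives the coefficients.

**Theorem 1** ([G, Theorem 1.3]). *There are $\delta,\lambda>0$ such that the following holds whenever $\|f_{\rm in}\|_{H^s}\le\delta$ and $\|f_{\rm in}\|_{\dot H^{\alpha-1}_\circ}\le\delta$. (For $d\ge3$ the second condition follows from the first.)*

**(1)** *Equation (1.1) has a unique global solution with $\|f^\varepsilon\|_{L^\infty H^s}\le2\delta$ and $f^\varepsilon\in L^2_{\rm loc}([0,\infty);\mathcal D)$.*

**(2)** *It decomposes as $f^\varepsilon=f_{\rm NS}+f^\varepsilon_{\rm kin}+f^\varepsilon_{\rm disp}+f^\varepsilon_{\rm err}$, where*

$$
\|f^\varepsilon_{\rm kin}(t)\|_{H^s}\le e^{-\lambda t/\varepsilon^2}\|f_{\rm in}^\perp\|_{H^s},\qquad 
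\|f^\varepsilon_{\rm disp}\|_{L^\infty H^s\cap L^2\mathcal D}\lesssim\|f_{\rm ip}\|_{\mathcal Z}. \tag{1.3}
$$

*For every $t_0>0$ and every $p\in[1,\infty)$ with $p>\frac2{d-1}$, as $\varepsilon\to0$,*

$$
\|f^\varepsilon_{\rm disp}\|_{L^pL^\infty_x}\to0,\qquad \sup_{t\ge t_0}\|f^\varepsilon_{\rm disp}(t)\|_{L^\infty_x}\to0,\qquad \|f^\varepsilon_{\rm err}\|_{L^\infty H^s}\to0. \tag{1.4}
$$

*If $f_{\rm ip}=0$, then for $0<\sigma\le1$,*

$$
\|f^\varepsilon_{\rm err}\|_{L^\infty H^s}\lesssim\varepsilon^\sigma\|f_{\rm in}\|_{H^{s+\sigma}}. \tag{1.5}
$$

*In general, for $0\le\sigma\le\frac12$ and $\eta>0$,*

$$
\|f^\varepsilon_{\rm err}\|_{L^\infty H^s}\lesssim\varepsilon^\sigma\big(\|f_{\rm in}\|_{H^{s+\sigma}}+\|f_{\rm ip}\|_{B^{s+(d+1)/2+\eta}\cap H^s}\big), \tag{1.6}
$$

$$
\|f^\varepsilon_{\rm disp}(t)\|_{L^\infty_x}\lesssim\min\{1,(\varepsilon/t)^{(d-1)/2}\}\,\|f_{\rm ip}\|_{B^{(d+1)/2}\cap H^s}. \tag{1.7}
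$$

As in [G], solutions are understood in the Duhamel sense. We have corrected the following misprints of [G].

- The low-frequency exponent is printed both as $\alpha-1$ and as $1-\alpha$. The former is the one used in [G, (2.1)] and verified in [G, §§3–4].
- The ball in (N) is a ball of $H^s$, as in [G, Proposition 2.4].
- The middle limit in (1.4) concerns $f^\varepsilon_{\rm disp}$, and the bound in (L4) concerns the resolvent.

Implicit constants never depend on $\varepsilon$, $\delta$, $t$, $\xi$ or the data. We put $M=\|f_{\rm in}\|_{H^s}$.

## 2. The corrector

Fix a unit vector $\omega$ and let $T$ be multiplication by $v\cdot\omega$. All bounds in this section are uniform in $\omega$. The norms of $V$, $V^\bullet$, $V^\circ$ are equivalent on $N$, and $\Pi$ extends to $V^\circ$. By (L3), $-L$ has a bounded positive inverse on $N^\perp$.

If $Lh=h'$, then $h=L_1^{-1}(h'-L_2h)$. By (L4), $h'\in V_1$ implies $h\in V_1$, and then $h'=0$ implies $h\in V_2$. Hence $N\subset V_2$, $TN\subset V_1$, and

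$$
C:=(-L)^{-1}(1-\Pi)T\ :\ N\to V_1\cap\operatorname{dom}L .
$$

Consequently $C^*:V^\circ\to N$ is bounded, and $\Pi T$ and $C^*T$ extend to bounded operators $V\to N$.

The acoustic matrix $A=\Pi T|_N$ is Hermitian. Since $\mu$ is radial and $\chi\perp|v|^2\mu$,

$$
A\chi=0,\qquad A(u\cdot v\mu)=\tfrac1d(u\cdot\omega)|v|^2\mu,\qquad A(|v|^2\mu)=KE\,\omega\cdot v\mu .
$$

Its eigenvalues are therefore $lc$, where $l\in\{-1,0,1\}$ and $c=\sqrt{KE/d}$. The eigenprojections $P_l$ are polynomial in $\omega$, and $P_{\pm1}$ have rank one. The range of $P_0$ is $\{u\cdot v\mu+\theta\chi:u\perp\omega\}$. Taking $\omega=\xi/|\xi|$ makes $P_0$ a Fourier multiplier, and $f_{\rm wp}=P_0\Pi f_{\rm in}$.

Define

$$
D_0=C^*T|_N,\qquad D=\sum_lP_lD_0P_l,\qquad \Gamma=\sum_{l\ne l'}\frac{P_lD_0P_{l'}}{(l-l')c},\qquad \boxed{\,G=C^*+\Gamma\Pi\,}.
$$

The operator $H:=GT-AG$ is bounded from $V$ to $N$.

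**Lemma 2.** *We have $GL=-\Pi T(1-\Pi)$ and $H|_N=D$. The matrix $D$ is Hermitian, commutes with $A$, and satisfies $D\ge\kappa>0$.*

*Proof.* The first identity follows from $\Pi L=0$ and $LC=-(1-\Pi)T$. Since $\Gamma A-A\Gamma=D-D_0$, we get $H|_N=D_0+(D-D_0)=D$.

For $p\in N$,
$$\langle D_0p,p\rangle=\langle(Tp)^\perp,(-L)^{-1}(Tp)^\perp\rangle\ge0.$$
Thus $D\ge0$, and $D$ commutes with $A$ by construction. If $\langle Dp,p\rangle=0$, then $(TP_lp)^\perp=0$ for every $l$. This says $(v\cdot\omega-lc)P_lp=0$ for almost every $v$, so $p=0$. By (L1), the matrices $D$ for different $\omega$ are unitarily conjugate, so $\kappa$ does not depend on $\omega$. ∎

## 3. The linear equation

Fix a frequency $\xi=r\omega$ with $r>0$. We study

$$
\varepsilon\partial_tf+irTf=\varepsilon^{-1}Lf+S,\qquad f(0)=f_0,\qquad \Pi S=0. \tag{3.1}
$$

Let $L_\xi$ be the closure of $L-iv\cdot\xi$. The inequality $\operatorname{Re}\langle L_\xi h,h\rangle\le-\lambda_L|h^\perp|^2_\bullet$ passes to the closure. By (L4) and the boundedness of $L_2$, the operator $\zeta-L_\xi$ is invertible for large $\zeta>0$. So $L_\xi$ generates a contraction semigroup, by the Lumer–Phillips theorem. This semigroup is strongly continuous in $\xi$, by the resolvent identity on $V_1$ and the Trotter–Kato theorem.

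For $f_0\in\operatorname{dom}L_{\varepsilon\xi}$ and $S\in C^1_c([0,\infty);N^\perp)$, Duhamel's formula gives a classical solution of (3.1). Estimate (3.3) below extends this formula by density to $f_0\in V$ and $S\in L^2V^\circ$ with $\Pi S=0$. It therefore suffices to prove estimates for classical solutions.

Define the fluid propagator and its Duhamel operator by

$$
Z=\frac{ir}\varepsilon A+r^2D,\qquad U(t)=e^{-tZ},\qquad \mathcal IS(t)=-i\int_0^tU(t-\tau)\,rC^*S(\tau)\,d\tau .
$$

By Lemma 2, $|U(t)|\le e^{-\kappa r^2t}$. Young's inequality in time then gives

$$
\partial_ty+Zy=rq\quad\Longrightarrow\quad \|y\|_{L^\infty}+r\|y\|_{L^2}\lesssim|y(0)|+\|q\|_{L^2}. \tag{3.2}
$$

**Proposition 3.** *Let $f$ solve (3.1), and put*

$$
J=|f_0|+\|S\|_{L^2V^\circ},\qquad \bar a=U\Pi f_0+\mathcal IS,\qquad k(t)=e^{t(L_{\varepsilon\xi}-\Pi)/\varepsilon^2}f_0^\perp .
$$

*There is a constant $\lambda>0$ such that $|k(t)|\le e^{-\lambda t/\varepsilon^2}|f_0^\perp|$ and*

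$$
|f(t)|^2+\frac{\lambda_L}{\varepsilon^2}\int_0^t|f^\perp|_\bullet^2\le|f_0|^2+\frac1{\lambda_L}\int_0^t|S|_\circ^2, \tag{3.3}
$$

$$
\|f-\bar a\|_{L^2V^\bullet}\lesssim\varepsilon J,\qquad \|\Pi f-\bar a\|_{L^\infty V}\lesssim\min(1,\varepsilon r)J, \tag{3.4}
$$

$$
|f^\perp(t)-k(t)|^2\lesssim\min(1,\varepsilon r)^2J^2+\int_0^te^{-\lambda(t-\tau)/\varepsilon^2}|S(\tau)|_\circ^2\,d\tau . \tag{3.5}
$$

*Proof.* Write $a=\Pi f$, $g=f^\perp$ and $z=Gf$. Pair (3.1) with $f$ and use $\langle S,f\rangle=\langle S,g\rangle$. This gives (3.3), and in particular

$$
\|f\|_{L^\infty V}+\varepsilon^{-1}\|g\|_{L^2V^\bullet}\lesssim J. \tag{3.6}
$$

Now apply $\Pi$ and $G$ to (3.1). This amounts to testing against elements of $V_1\cap\operatorname{dom}L$. With $\partial=\partial_t+irA/\varepsilon$, Lemma 2 gives the two moment equations

$$
\partial a=-ir\varepsilon^{-1}\Pi Tg,\qquad 
\varepsilon\,\partial z=-irDa-\varepsilon^{-1}\Pi Tg+C^*S-irHg. \tag{3.7}
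$$

*Step 1: their inner product.* Since $A$ is Hermitian, $\frac d{dt}\langle z,a\rangle=\langle\partial z,a\rangle+\langle z,\partial a\rangle$. Taking imaginary parts and using $|z|\lesssim|a|+|g|$, we get

$$
\varepsilon\frac d{dt}\operatorname{Im}\langle z,a\rangle+\kappa r|a|^2\lesssim\big((\varepsilon^{-1}+r)|g|+|S|_\circ\big)|a|+r|g|^2 .
$$

Let $m=\min(r,1/\varepsilon)$. Multiply by $m^2/r$ and integrate over $[0,t]$. Since $\varepsilon m^2/r\le1$, (3.6) yields
$$m^2\|a\|_{L^2(0,t)}^2\lesssim J^2+Jm\|a\|_{L^2(0,t)}.$$
Hence

$$
m\|a\|_{L^2}\lesssim J. \tag{3.8}
$$

If $\varepsilon r\ge1$, then (3.4) follows by bounding $f$ with (3.6) and (3.8), and $\bar a$ with (3.2).

*Step 2: their linear combination.* Let $\varepsilon r\le1$ and set $b=a-i\varepsilon rz$. The singular terms $\varepsilon^{-1}\Pi Tg$ in (3.7) cancel, leaving

$$
\partial_tb+Zb=-irC^*S+rq,\qquad q=-rHg-i\varepsilon r^2Dz .
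$$

By (3.6) and (3.8), $\|z\|_{L^\infty}+r\|z\|_{L^2}\lesssim J$ and $\|q\|_{L^2}\lesssim\varepsilon rJ$. Apply (3.2) to $b-\bar a$, whose initial value is $-i\varepsilon rz(0)$, and add back $a-b=i\varepsilon rz$. This gives

$$
\|a-\bar a\|_{L^\infty}+r\|a-\bar a\|_{L^2}\lesssim\varepsilon rJ .
$$

Together with (3.6), this proves (3.4).

*Step 3: the layer.* Choose $\lambda>0$ such that $\lambda|h|_\bullet^2\le\lambda_L|h^\perp|_\bullet^2+|\Pi h|^2$ on $V^\bullet$. Then $\operatorname{Re}\langle(L_{\varepsilon\xi}-\Pi)h,h\rangle\le-\lambda|h|^2_\bullet$, which gives the decay of $k$. The function $h=g-k$ satisfies $h(0)=0$ and

$$
\partial_th=\varepsilon^{-2}(L_{\varepsilon\xi}-\Pi)h+\varepsilon^{-1}\big(S-ir(T\Pi-\Pi T)f\big).
$$

Therefore
$$\frac d{dt}|h|^2+\lambda\varepsilon^{-2}|h|^2\lesssim|S|_\circ^2+r^2J^2.$$
Integrating proves (3.5) when $\varepsilon r\le1$. When $\varepsilon r\ge1$, use $|h|\lesssim J$. ∎

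## 4. Existence and uniqueness

From now on $U$, $\mathcal I$ and $P_l$ act on functions of $x$ through the Fourier transform.

**Lemma 4.** *We have*
$$\|Q(f,g)\|_{\mathcal Z}\lesssim\|f\|_{H^s}\|g\|_{\mathcal D}+\|f\|_{\mathcal D}\|g\|_{H^s}.$$
*If $f$ is $N$-valued, the second term can be omitted. Also $\|g\|_{L^\infty_x}\lesssim\|g\|_{\mathcal D}$.*

*Proof.* Since $\alpha<d/2<s$, Cauchy–Schwarz gives $\|\hat g\|_{L^1}\lesssim\|g\|_{\mathcal D}$. This proves the last claim. By (B),
$$|\widehat{Q(f,g)}|_\circ\lesssim|\hat f|*|\hat g|_\bullet+|\hat f|_\bullet*|\hat g|,$$
and the first term dominates the second if $f$ is $N$-valued. So it suffices to show $\|\phi\psi\|_{\mathcal Z}\lesssim\|\phi\|_{H^s}\|\psi\|_{\mathcal D}$ for scalar functions.

From $\langle\xi\rangle^s\lesssim\langle\xi-\xi'\rangle^s+|\xi'|^s$ and Young's inequality,

$$
\|\phi\psi\|_{H^s}\lesssim\|\phi\|_{H^s}\|\hat\psi\|_{L^1}+\|\hat\phi\|_{L^1}\|\psi\|_{\dot H^s}\lesssim\|\phi\|_{H^s}\|\psi\|_{\mathcal D}.
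$$

This suffices for $d\ge3$. For $d=2$, Hölder's inequality and the embeddings $\dot H^\alpha\subset L^{2/(1-\alpha)}$ and $L^{2/(2-\alpha)}\subset\dot H^{\alpha-1}$ also give $\|\phi\psi\|_{\dot H^{\alpha-1}}\lesssim\|\phi\|_{L^2}\|\psi\|_{\dot H^\alpha}$. ∎

Integrate the square of (3.2) in $\xi$, with the weights $\langle r\rangle^{2s}$ and $r^{2\alpha-2}\langle r\rangle^{2s-2\alpha}$. For $\bar a=U\Pi f_0+\mathcal IS$ this gives

$$
\begin{aligned}
\|\bar a\|_{L^\infty H^s}+\|\nabla\bar a\|_{L^2H^s}&\lesssim\|f_0\|_{H^s}+\|S\|_{L^2H^s_\circ},\\ 
\|\bar a\|_{L^2\mathcal D}&\lesssim\|f_0\|_{\mathcal Z}+\|S\|_{L^2\mathcal Z}.
\end{aligned} \tag{4.1}
$$

Let $X=C_b(\mathbb R_+;H^s)\cap L^2\mathcal D$. By (3.3), the first bound in (3.4), and (4.1), the solution of the linear kinetic equation satisfies

$$
\|f\|_X\lesssim\|f_0\|_{H^s}+\|f_0\|_{\mathcal Z}+\|S\|_{L^2\mathcal Z}. \tag{4.2}
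$$

Continuity in time follows by dominated convergence. Truncating $S$ gives the same estimate on any interval $[0,t]$.

**Proof of Theorem 1(1).** Equation (1.1) is the linear equation with source
$$S[f]=Q(f,f)+\varepsilon R^\varepsilon[f].$$
By Lemma 4, $S[\cdot]$ satisfies both inequalities in (N). Consider the map sending $f$ to the linear solution with data $f_{\rm in}$ and source $S[f]$. By (4.2), for a large constant $C_0$ and small $\delta$, it is a contraction of the ball of radius $C_0\delta$ in $X$. Call its fixed point $f$.

We have $\|S[f]\|_{L^2H^s_\circ}\lesssim\delta\|f\|_{L^\infty H^s}$. So (3.3) gives, for small $\delta$,

$$
\|f\|_{L^\infty H^s}\le2M\le2\delta,\qquad \|f^\perp\|_{L^2H^s_\bullet}\lesssim\varepsilon M,\qquad \|f\|_{L^2\mathcal D}\lesssim\delta . \tag{4.3}
$$

Let $f_1,f_2$ be two solutions in the stated class, and let $h=f_1-f_2$. By (4.2) on $[0,t]$,

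$$
\|h(t)\|_{H^s}^2+\int_0^t\|h\|_{\mathcal D}^2\lesssim\delta^2\int_0^t\|h\|^2_{\mathcal D}+\int_0^t\|(f_1,f_2)\|_{\mathcal D}^2\|h\|_{H^s}^2 .
$$

Absorb the first term on the right. Gronwall's lemma then gives $h=0$. ∎

## 5. The Navier–Stokes–Fourier solution

Let $Y$ be the space of $N$-valued functions with norm $\|\phi\|_Y=\|\phi\|_X+\|\nabla\phi\|_{L^2H^s}$. Put $\mathcal B(\phi,\psi)=\mathcal IQ(\phi,\psi)$. By (4.1) and Lemma 4,

$$
\|U\phi_0\|_Y\lesssim\|\phi_0\|_{\mathcal Z},\qquad \|\mathcal B(\phi,\psi)\|_Y\lesssim\|\phi\|_{L^\infty H^s}\|\psi\|_Y . \tag{5.1}
$$

By contraction, the equation

$$
n=Uf_{\rm wp}+P_0\mathcal B(n,n) \tag{5.2}
$$

has a solution with $\|n\|_Y\lesssim\delta$. Since $n=P_0n$, we have $n=u\cdot v\mu+\theta\chi$ with $\operatorname{div}u=0$. In differential form, (5.2) reads

$$
\partial_t\hat n+irP_0C^*\hat F=0,\qquad F=Q(n,n)-v\cdot\nabla n. \tag{5.3}
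$$

Because $\|Q(n,n)\|_{L^2H^s_\circ}\lesssim\delta\|n\|_{L^\infty H^s}$, (4.1) and (5.3) give

$$
\|n\|_{L^\infty H^s}+\|\nabla n\|_{L^2H^s}+\|\partial_tn\|_{L^2H^{s-1}}\lesssim M. \tag{5.4}
$$

We check that (5.3) is the system (1.2). Let

$$
\Phi_{ij}=(-L)^{-1}\big[(v_iv_j-\tfrac1d\delta_{ij}|v|^2)\mu\big],\qquad \Psi_i=(-L)^{-1}[v_i\chi].
$$

Then $C(v_j\mu)=\sum_i\omega_i\Phi_{ij}$ and $C\chi=\omega\cdot\Psi$. Testing (5.3) against the range of $P_0$ turns it into

$$
\tfrac Ed\,\partial_tu+\mathbb P\operatorname{div}\langle F,\Phi\rangle=0,\qquad |\chi|^2\partial_t\theta+\operatorname{div}\langle F,\Psi\rangle=0 .
$$

An $O(d)$-invariant tensor vanishes if its order is odd. If its order is two or four, it is a combination of products of Kronecker symbols. Since $\Phi$ is symmetric and trace-free and $\operatorname{div}u=0$, it follows that

$$
\langle F,\Phi\rangle=c_1\big(u\otimes u-\tfrac1d|u|^2I\big)-c_2(\nabla u+\nabla u^{\mathsf T}),\qquad \langle F,\Psi\rangle=c_3\theta u-c_4\nabla\theta,
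$$

where

$$
\begin{aligned}
c_1&=2\langle Q(v_1\mu,v_2\mu),\Phi_{12}\rangle,& c_2&=\langle v_1v_2\mu,\Phi_{12}\rangle>0,\\
c_3&=2\langle Q(v_1\mu,\chi),\Psi_1\rangle,& c_4&=\langle v_1\chi,\Psi_1\rangle>0 .
\end{aligned}
$$

This is (1.2), with $(\vartheta_{\rm inc},\kappa_{\rm inc})=\frac dE(c_1,c_2)$ and $(\vartheta_{\rm Bou},\kappa_{\rm Bou})=|\chi|^{-2}(c_3,c_4)$. Thus $n=f_{\rm NS}$.

The next lemma shows that this flow emits only $O(\varepsilon)$ sound.

**Lemma 5.** $\|(1-P_0)\mathcal B(n,n)\|_{L^\infty H^s}\lesssim\varepsilon M$.

*Proof.* Let $q=(1-P_0)C^*\widehat{Q(n,n)}$. On the range of $1-P_0$ we have $|rZ^{-1}|\le\varepsilon/c$. Integration by parts gives

$$
\int_0^tU(t-\tau)\,rq\,d\tau=rZ^{-1}\Big(q(t)-U(t)q(0)-\int_0^tU(t-\tau)\,\partial_\tau q\,d\tau\Big).
$$

The first two terms in the bracket are $O(M)$ in $H^s$. Bound the integral by $\|\partial_tq\|_{L^1_t}$ when $r\le1$, and by a constant times $r^{-1}\|\partial_tq\|_{L^2_t}$ when $r\ge1$.

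Since $N$ is finite-dimensional, $Q(n,\partial_tn)$ obeys the scalar product laws $L^\infty\cdot L^2\subset L^2$ and $H^s\cdot H^{s-1}\subset H^{s-1}$. So the $H^s$ norm of the integral is at most a constant times

$$
\|n\|_{L^2L^\infty_x}\|\partial_tn\|_{L^2L^2_x}+\|n\|_{L^\infty H^s}\|\partial_tn\|_{L^2H^{s-1}} .
$$

This is $O(M)$ by Lemma 4 and (5.4). ∎

## 6. The error estimate

Let $f^\varepsilon_{\rm kin}=k$ be the layer of Proposition 3 with $f_0=f_{\rm in}$. It satisfies the first bound in (1.3). Put

$$
w=Uf_{\rm ip},\qquad \beta_\varepsilon=\big\|\min(1,\varepsilon\langle\nabla\rangle)f_{\rm in}\big\|_{H^s}.
$$

Then $\beta_\varepsilon\to0$ by dominated convergence, and

$$
\varepsilon M\le\beta_\varepsilon\le\varepsilon^\sigma\|f_{\rm in}\|_{H^{s+\sigma}}\qquad(0\le\sigma\le1). \tag{6.1}
$$

**Proposition 6.** *Let $W\in Y$ satisfy $\|W\|_Y\le2\|w\|_Y$ and $\|W\|_{L^\infty H^s}\le2\|f_{\rm ip}\|_{H^s}$; for example, $W=w$. Then*

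$$
\|f-n-k-W\|_{L^\infty H^s}\lesssim\beta_\varepsilon+\|w+\mathcal B(W,W+2n)-W\|_{L^\infty H^s}.
$$

*Proof.* Let $a=\Pi f$, $g=f^\perp$, $y=n+W$ and $e=\|a-y\|_{L^\infty H^s}$. Note that $\|y\|_Y\lesssim\delta$ and $\|y\|_{L^\infty H^s}\lesssim M$. Split $S[f]=Q(y,y)+S_1$, where

$$
S_1=Q(a-y,a+y)+2Q(a,g)+Q(g,g)+\varepsilon R^\varepsilon[f].
$$

By Lemma 4, (N) and (4.3),

$$
\|S_1\|_{L^2H^s_\circ}\lesssim\delta e+\varepsilon M,\qquad \|Q(y,y)\|_{L^\infty H^s_\circ}+\|\nabla Q(y,y)\|_{L^2H^s_\circ}\lesssim M .
$$

Integrate (3.5) and the square of the second bound in (3.4) against $\langle\xi\rangle^{2s}d\xi$. For the source $S_1$, bound both $\min(1,\varepsilon r)$ and the exponential by $1$. For the source $Q(y,y)$, use $\min(1,\varepsilon r)\le\varepsilon r$ and $\int_0^\infty e^{-\lambda t/\varepsilon^2}dt=\varepsilon^2/\lambda$. We obtain

$$
\|a-\bar a\|_{L^\infty H^s}+\|g-k\|_{L^\infty H^s}\lesssim\beta_\varepsilon+\delta e,\qquad \bar a=U\Pi f_{\rm in}+\mathcal IS[f].
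$$

By (5.2),

$$
\bar a-y=\mathcal IS_1+(1-P_0)\mathcal B(n,n)+\big[w+\mathcal B(W,W+2n)-W\big].
$$

By (4.1) and Lemma 5, the first two terms are $O(\delta e+\varepsilon M)$ in $L^\infty H^s$. Add these estimates and absorb $\delta e$ into $e$. ∎

If $f_{\rm ip}=0$, take $W=0$. This proves Theorem 1 for well-prepared data, including (1.5).

## 7. Acoustic waves

What remains concerns only the fluid system. We use three classical estimates [BCD, Chapter 8 and Lemma 2.4]. If a scalar function $\varphi$ has Fourier support in a dyadic annulus $|\xi|\sim2^j$, and $q>q_d:=\max(2,\frac4{d-1})$, then

$$
\begin{gathered}
\|e^{it|\nabla|}\varphi\|_{L^\infty}\lesssim 2^{jd}(1+2^j|t|)^{-\frac{d-1}2}\|\varphi\|_{L^1},\\ 
\|e^{\pm it|\nabla|}\varphi\|_{L^qL^\infty}\lesssim2^{j(\frac d2-\frac1q)}\|\varphi\|_{L^2},\qquad
\|e^{t\Delta}\varphi\|_{L^\infty}\lesssim e^{-c'4^jt}\|\varphi\|_{L^\infty}.
\end{gathered} \tag{7.1}
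$$

Here and below $c'$ denotes a positive constant.

The projections $P_{\pm1}$ have rank one, so $DP_{\pm1}=\nu_\pm P_{\pm1}$. The numbers $\nu_\pm\ge\kappa$ do not depend on $\omega$, by (L1). Thus
$$w=\sum_\pm e^{\nu_\pm t\Delta}e^{\mp ict|\nabla|/\varepsilon}P_{\pm1}f_{\rm ip}.$$
The symbols $P_{\pm1}$ are smooth and homogeneous of degree zero. Hence the homogeneous Littlewood–Paley blocks $w_j=\Delta_jw$ satisfy

$$
\|w_j(t)\|_{L^\infty}\lesssim e^{-c'4^jt}\,2^{jd}(1+2^jt/\varepsilon)^{-\frac{d-1}2}\|\Delta_jf_{\rm ip}\|_{L^1}, \tag{7.2}
$$

$$
\|e^{c'4^jt}w_j\|_{L^qL^\infty}\lesssim\varepsilon^{1/q}\,2^{j(\frac d2-\frac1q)}\|\Delta_jf_{\rm ip}\|_{L^2}. \tag{7.3}
$$

**Lemma 7.** *The wave $w$ has all the properties stated for $f^\varepsilon_{\rm disp}$ in (1.3), (1.4) and (1.7). Moreover,*

$$
\gamma_\varepsilon:=\sup_{\|\psi\|_Y\le1}\|\mathcal B(w,\psi)\|_{L^\infty H^s}\longrightarrow0\qquad\text{and}\qquad\gamma_\varepsilon\lesssim\varepsilon^{1/2}\Lambda .
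$$

*Here, with $s_*=s+\frac{d+1}2+\eta$, we set $\Lambda=\|f_{\rm ip}\|_{B^{s_*}\cap H^s}$ if $d\ge3$, and $\Lambda=\|f_{\rm ip}\|_{B^{s_*}\cap B^{3/2}}$ if $d=2$.*

*Proof.* The bound in (1.3) is (5.1). Summing (7.2) and using $\|w(t)\|_{L^\infty}\lesssim\|f_{\rm ip}\|_{H^s}$ gives (1.7).

*The $L^pL^\infty$ limit.* Choose a finite $q\ge p$ with $q>q_d$ and $b:=\frac d2+\frac1q-\frac2p>0$. If $p>2$, the last condition is automatic. If $p\le2$, then $d\ge3$ and $\frac2p<\frac{d+1}2$, so $q$ close to $2$ works. Since $0<b<s$, (7.3) and Hölder's inequality in time give

$$
\|w\|_{L^pL^\infty}\lesssim\varepsilon^{1/q}\sum_j2^{jb}\|\Delta_jf_{\rm ip}\|_{L^2}\lesssim\varepsilon^{1/q}\|f_{\rm ip}\|_{H^s}.
$$

*The rate for $\gamma_\varepsilon$.* Let $\|\psi\|_Y\le1$. The Leibniz rule and Bernstein's inequality, with interpolation for non-integer $s$, give

$$
\|Q(w_j,\psi)\|_{H^s_\circ}\lesssim(1+2^{js})\|w_j\|_{L^\infty}\|\psi\|_{H^s}. \tag{7.4}
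$$

If $d=2$, then (7.2) and (7.4) give $\|Q(w,\psi)(\tau)\|_{H^s_\circ}\lesssim(\varepsilon/\tau)^{1/2}\Lambda$. The rate follows from $r|U(t)|\lesssim t^{-1/2}$ and $\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau=\pi$.

If $d\ge3$, it suffices by (4.1) to bound $Q(w,\psi)$ in $L^2H^s_\circ$. For the high frequencies, (7.2), (7.4) and Lemma 4 give
$$\Big\|Q\Big(\sum_{j\ge0}w_j,\psi\Big)(t)\Big\|_{H^s_\circ}\lesssim\min(1,\varepsilon/t)\Lambda,$$
whose $L^2_t$ norm is $O(\varepsilon^{1/2}\Lambda)$. For $j<0$ and $q>2$, (7.2) and (7.3) give

$$
\|w_j\|_{L^{3/2}L^\infty}\lesssim\varepsilon^{2/3}2^{-js_*}\Lambda,\qquad \|w_j\|_{L^qL^\infty}\lesssim\varepsilon^{1/q}2^j\Lambda .
$$

Take $\vartheta=1/(2+2s_*)$ and define $q>2$ by $\frac12=\frac{2\vartheta}3+\frac{1-\vartheta}q$. Hölder's inequality gives $\|w_j\|_{L^2L^\infty}\lesssim\varepsilon^{1/2}2^{j/2}\Lambda$. Sum over $j<0$ and use (7.4).

*The remaining limits.* Both $\gamma_\varepsilon$ and $\sup_{t\ge t_0}\|w(t)\|_{L^\infty}$ are seminorms of $f_{\rm ip}$. They are $O(\|f_{\rm ip}\|_{H^s})$ uniformly in $\varepsilon$, by (5.1) and Sobolev embedding. By the rates above, they tend to zero when $\hat f_{\rm ip}\in C_c^\infty(\mathbb R^d\setminus\{0\})$. Such data are dense in the range of $(1-P_0)\Pi$ in $H^s$, so both limits hold in general. ∎

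### Proof of Theorem 1(2)

Take $f^\varepsilon_{\rm disp}=w$. Proposition 6 gives

$$
\|f^\varepsilon_{\rm err}\|_{L^\infty H^s}\lesssim\beta_\varepsilon+\gamma_\varepsilon .
$$

With (6.1) and Lemma 7, this proves the theorem for $d\ge3$. It also proves it for $d=2$, except that (1.6) carries the extra low-frequency norm $\|f_{\rm ip}\|_{B^{3/2}}$.

To obtain (1.6) exactly as stated when $d=2$, we include the interaction terms in the acoustic wave. Take instead $f^\varepsilon_{\rm disp}=W$, where

$$
W=w+\mathcal B(W,W+2n). \tag{7.5}
$$

By (5.1), this equation is solved by contraction in a ball of radius $O(\delta)$ in $Y$. The solution satisfies the hypotheses of Proposition 6, and hence (1.3). Proposition 6 now gives
$$\|f^\varepsilon_{\rm err}\|_{L^\infty H^s}\lesssim\beta_\varepsilon.$$
This implies (1.5), (1.6) and the last limit in (1.4).

It remains to transfer the dispersive bounds from $w$ to $W$. We use

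$$
W-w=\mathcal B(W-w,W+2n)+\mathcal B(w,W+2n). \tag{7.6}
$$

By (5.1), $\|W-w\|_{L^\infty H^s}\lesssim\gamma_\varepsilon\to0$. Also $W-w$ is bounded in $Y\subset L^2L^\infty_x$, so it tends to zero in $L^pL^\infty_x$ for every $p>2$. This proves (1.4).

For (1.7) we use time-weighted norms in the manner of Kato [Ka]:

$$
\|\phi\|_{\mathcal K}=\sup_{t>0}\|(1-t\Delta)\phi(t)\|_{L^2},\qquad [\phi]=\sup_{t>0}\sum_{l=0}^2t^{\frac{1+l}2}\|\nabla^l\phi(t)\|_{L^\infty}.
$$

In the plane, $H^2\subset L^\infty$, and both $H^2$ and $W^{2,\infty}$ multiply $H^2$ into itself. Applying these facts to $\sqrt t\,\phi(t,\sqrt t\,\cdot)$ and $\sqrt t\,\psi(t,\sqrt t\,\cdot)$ gives

$$
\sqrt t\,\|\phi(t)\|_{L^\infty}\lesssim\|\phi\|_{\mathcal K},\qquad 
\sqrt t\,\|(1-t\Delta)Q(\phi,\psi)(t)\|_{L^2_xV^\circ}\lesssim\min(\|\phi\|_{\mathcal K},[\phi])\,\|\psi\|_{\mathcal K}.
$$

Moreover, $(1+tr^2)\,r|U(t-\tau)|\lesssim(t-\tau)^{-1/2}(1+\tau r^2)$. Integrating in $\tau$, we obtain

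$$
\|\mathcal B(\phi,\psi)\|_{\mathcal K}\lesssim\min(\|\phi\|_{\mathcal K},[\phi])\,\|\psi\|_{\mathcal K}.
$$

Also $\|U\phi_0\|_{\mathcal K}\lesssim\|\phi_0\|_{L^2}$. So the contractions (5.2) and (7.5) work in $Y\cap\mathcal K$, and $\|n\|_{\mathcal K}+\|W\|_{\mathcal K}\lesssim\delta$. Then (7.6) gives $\|W-w\|_{\mathcal K}\lesssim[w]$.

By (7.2) and Bernstein's inequality, $[w]\lesssim\varepsilon^{1/2}\|f_{\rm ip}\|_{B^{3/2}}$. Therefore

$$
\|W(t)\|_{L^\infty}\lesssim(\varepsilon/t)^{1/2}\|f_{\rm ip}\|_{B^{3/2}}.
$$

Together with $\|W\|_{L^\infty H^s}\le2\|f_{\rm ip}\|_{H^s}$, this is (1.7). Theorem 1 is proved. ∎
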